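\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[]{Spectrum of the Hatano-Nelson model with bounded potentials}
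\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the Hatano-Nelson model with an arbitrary bounded potential from its Lyapunov exponents and its spectrum at zero field. This removes minimality, unique ergodicity and connectedness from a theorem of Wang, Wang, You and Zhou. We then decide whether, for strictly ergodic potentials, the zero-field spectrum in their formula can be replaced by the support of the density of states. For real potentials it always can. For complex potentials it cannot: we construct one whose spectrum contains an arbitrarily large square on which the Lyapunov exponent is harmonic and exceeds the field.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded potential $V:\Z\to\CC$ and a field $g\ge0$, the Hatano-Nelson operator \cite{HN96} acts on $\ell^2(\Z)$ by
\begin{equation*}
[\mathcal H(g)u]_n=-\e^{g}u_{n+1}-\e^{-g}u_{n-1}+V(n)u_n .
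\end{equation*}
We write $\Sigma(g)$ for its spectrum. For real random potentials, Davies \cite{Dav01A,Dav01} found two-dimensional regions inside $\Sigma(g)$. Goldsheid and Khoruzhenko \cite{GK00} showed that the eigenvalues of large periodic truncations nevertheless gather on the real axis and on a level set of the Lyapunov exponent.

Let $T$ be the shift on $\CC^{\Z}$. The \emph{hull} $X$ is the orbit closure of $V$ in the product topology, and $\mathcal M$ is the set of invariant probability measures on $X$. We call $V$ \emph{strictly ergodic} if $(X,T)$ is minimal and uniquely ergodic. Put
\begin{equation*}
S_E(x)=\begin{pmatrix}x_0-E&-1\\1&0\end{pmatrix},\qquad A_n(x)=S_E(T^{n-1}x)\cdots S_E(x),
\end{equation*}
and for $\mu\in\mathcal M$ define
\begin{equation*}
L_\mu(E)=\lim_{n\to\infty}\frac1n\int_X\log\|A_n\|\,\dd\mu,\qquad
\mathcal E_0^\mu=\{L_\mu=g\},\quad \mathcal E_+^\mu=\{L_\mu>g\}.
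\end{equation*}
We drop the index when $L_\mu$ does not depend on $\mu$. Wang, Wang, You and Zhou \cite[Theorem 1.1]{WWYZ} proved that
\begin{equation}\label{old}
\Sigma(g)=\mathcal E_0\cup(\Sigma(0)\cap\mathcal E_+),\qquad g>0,
\end{equation}
if $V$ is obtained by continuous sampling from a minimal, uniquely ergodic system on a compact connected metric space. We answer two questions raised by this theorem. What is the spectrum when these hypotheses fail? And can $\Sigma(0)$ in \eqref{old} be replaced by $\supp\Delta L$, so that only the Lyapunov exponent appears?

\subsection{The Hatano-Nelson model on $\ell^2(\Z)$ with bounded potentials}

Set $\underline L=\inf_{\mu\in\mathcal M}L_\mu$ and $\overline L=\sup_{\mu\in\mathcal M}L_\mu$.

\begin{theorem}\label{spec}
For every bounded $V:\Z\to\CC$ and every $g>0$,
\begin{equation*}
\Sigma(g)=\bigcup_{\mu\in\mathcal M}\Big(\mathcal E_0^\mu\cup(\Sigma(0)\cap\mathcal E_+^\mu)\Big)
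=\{\underline L\le g\le\overline L\}\cup\big(\Sigma(0)\cap\{\overline L\ge g\}\big).
\end{equation*}
\end{theorem}

In particular, \eqref{old} holds whenever the hull is uniquely ergodic. This includes Sturmian and limit-periodic potentials and their decaying perturbations. The proof is short. As in \cite{WWYZ}, it follows the ideas of Sacker and Sell \cite{SS78} and of Johnson, Palmer and Sell \cite{JPS87}.

For real potentials we obtain the exact range of validity of \eqref{old}, and we locate the real-complex transition found in \cite[Theorem 1.2]{WWYZ} without any dynamical assumption. Let $\dd N_\mu$ be the density of states measure of the Schr\"odinger operators associated with $\mu$, and put
\begin{equation*}
\underline g=\inf_{E\in\R}\underline L(E),\qquad \overline g=\sup_{E\in\Sigma(0)}\overline L(E).
\end{equation*}

\begin{theorem}\label{transition}
Let $V$ be bounded and real, and let $g>0$.
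\begin{enumerate}
\item $\Sigma(g)\subseteq\R$ if and only if $g\le\underline g$. In that case $\Sigma(g)=\Sigma(0)$.
\item If $\dd N_\mu$ is the same for all $\mu\in\mathcal M$, then \eqref{old} holds and $\Sigma(g)$ has zero area.
\item Otherwise, for every $g>\overline g$ the set $\Sigma(g)$ has interior points, and \eqref{old} fails whichever $L_\mu$ is used.
\end{enumerate}
\end{theorem}

\subsection{Density of states and the finite size model}

Now let $V$ be strictly ergodic and define
\begin{equation*}
\dd\mathcal N^g=\frac1{2\pi}\Delta\max\{L,g\}.
\end{equation*}
For real $V$ this is the almost sure limit of the eigenvalue distributions of periodic truncations \cite{GK00}. For complex analytic quasi-periodic $V$, the measure $\dd\mathcal N^0$ plays the same role for Dirichlet truncations, provided $\{L=0\}$ has zero area \cite{WWYZ2}. The natural version of \eqref{old} that involves only $L$ is
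\begin{equation}\label{dream}
\Sigma(g)=\mathcal E_0\cup\supp\dd\mathcal N^g .
\end{equation}
For real potentials, \cite[Theorem 1.3]{WWYZ} gives this when the base is connected and $L$ is continuous. Neither assumption is needed.

\begin{theorem}\label{support}
If $V$ is real and strictly ergodic, then $\Sigma(g)=\supp\dd\mathcal N^g\supseteq\mathcal E_0$ for all $g>0$.
\end{theorem}

Most of the paper is devoted to showing that \eqref{dream} is false for complex potentials. Write $\Omega_r=\{E:|\Re E|<r,\ |\Im E|<r\}$.

\begin{theorem}\label{counter}
For all $r,g_0>0$ there is a strictly ergodic $V:\Z\to\CC$ with the following properties for $0\le g\le g_0$.
\begin{enumerate}
\item $L$ is harmonic and greater than $g_0$ on $\Omega_r$. Hence $\Omega_r$ is disjoint from $\mathcal E_0\cup\supp\dd\mathcal N^g$.
\item $\Omega_r\subseteq\Sigma(g)$.
\item Along a sequence $n_k\to\infty$, the truncations of $\mathcal H(g)$ to $[0,n_k-1]$, with periodic or with Dirichlet boundary conditions, have no eigenvalue in $\Omega_r$.
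\end{enumerate}
\end{theorem}

At $g=0$, this says that a strictly ergodic Schr\"odinger cocycle can fail to be uniformly hyperbolic throughout an open set of energies on which its exponent is positive and harmonic.

Let us describe the construction. Sparse impurities in a hyperbolic background act like a tridiagonal matrix with small, energy-dependent hopping. Each impurity gives an approximate eigenvalue. We place these approximate eigenvalues, with exponentially increasing density, along a segment that runs from a point of the square to its exterior. We then tune the impurities so that no true eigenvalue is left in the square. The tuning solves a perturbed form of Freud's equations, also called string equations \cite{Freud,FIK}, for the weight $\exp(\e^w-\tau w)$. This weight is suggested by the classical fact that the Cauchy integral of $\exp(\e^w)$ around a half-strip continues to an entire function. A related phenomenon for general operators is Herrero's approximation of normal operators by nilpotent ones \cite{Her74}.

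\begin{remark}
The hull in Theorem \ref{counter} is disconnected. We do not decide whether \eqref{dream} holds for all potentials with connected hull, such as quasi-periodic ones. Nor do we exhibit two strictly ergodic potentials with the same exponent on all of $\CC$ and different spectra.
\end{remark}

\section{Preliminary}

\subsection{Exponential dichotomy}
Let $(C_n)_{n\in\Z}$ be a bounded sequence in $\mathrm{GL}(2,\CC)$ with bounded inverses. It has an \emph{exponential dichotomy} if there are splittings $\CC^2=s_n\oplus u_n$ with uniformly bounded projections, and constants $c,\delta>0$, such that $C_ns_n=s_{n+1}$, $C_nu_n=u_{n+1}$, and for $n>m$ and unit vectors $\xi$,
\begin{equation*}
\|C_{n-1}\cdots C_m\xi\|\ \begin{cases}\le c^{-1}\e^{-\delta(n-m)},&\xi\in s_m,\\ \ge c\,\e^{\delta(n-m)},&\xi\in u_m.\end{cases}
\end{equation*}

\begin{lemma}[\cite{BG91}]\label{dich}
The operator $\phi\mapsto(\phi_{n+1}-C_n\phi_n)_n$ is invertible on $\ell^2(\Z,\CC^2)$ if and only if $(C_n)$ has an exponential dichotomy.
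\end{lemma}

\subsection{Subadditive sequences}
\begin{lemma}[\cite{Sch98,StSt}]\label{semi}
If $f_n\in C^0(X,\R)$ and $f_{n+m}\le f_n+f_m\circ T^n$, then
\begin{equation*}
\lim_{n\to\infty}\frac1n\max_Xf_n=\max_{\mu\in\mathcal M}\lim_{n\to\infty}\frac1n\int_X f_n\,\dd\mu .
\end{equation*}
\end{lemma}
In particular, the supremum defining $\overline L$ is attained, and
\begin{equation}\label{upper}
\overline L(E)=\lim_{n\to\infty}\frac1n\sup_{m\in\Z}\log\|A_n(T^mV)\|.
\end{equation}

\subsection{Thouless formula}
\begin{lemma}[\cite{AS83,CS83}]\label{thouless}
If $V$ is real and $\mu\in\mathcal M$, then $L_\mu(E)=\int\log|E-t|\,\dd N_\mu(t)$ for all $E\in\CC$. Moreover $\supp\dd N_\mu\subseteq\Sigma(0)$, with equality if $V$ is strictly ergodic.
\end{lemma}
(For non-ergodic $\mu$, use the ergodic decomposition.) So for real $V$ the function $L_\mu$ is subharmonic, is harmonic off $\Sigma(0)$, and equals $\log|E|+o(1)$ at infinity. Also, for $t\in\R$,
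\begin{equation}\label{mono}
L_\mu(t+\ii\eta)\ \text{is a continuous, strictly increasing, unbounded function of }|\eta| .
\end{equation}

\section{Hatano-Nelson model on $\ell^2(\Z)$}

\begin{proof}[Proof of Theorem \ref{spec}]
Fix $E$. For $g\ge0$ let $C_n=\e^{-g}S_E(T^nV)$. Eliminating the second component from the system $\phi_{n+1}-C_n\phi_n=f_n$ leaves the operator $-\e^{-g}(\mathcal H(g)-E)$ acting on the first component. By Lemma \ref{dich}, $E\notin\Sigma(g)$ if and only if $(C_n)$ has a dichotomy. Since $|\det C_n|\le1$, the case $\dim u_n=2$ is impossible.

{\bf Case 1:} $\dim u_n=0$. By \eqref{upper}, such a dichotomy exists if and only if $\overline L(E)<g$. This never happens for $g=0$.

{\bf Case 2:} $\dim u_n=1$. We claim that such a dichotomy exists if and only if $E\notin\Sigma(0)$ and $\underline L(E)>g$. Since $\det A_n=1$, any invariant splitting into lines with bounded projections satisfies
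\begin{equation*}
\|A_n(T^mV)|_{s_m}\|\cdot\|A_n(T^mV)|_{u_m}\|\asymp1 .
\end{equation*}
It is therefore a dichotomy for the field $g$ exactly when
\begin{equation}\label{expand}
\|A_n(T^mV)|_{u_m}\|\ge c\,\e^{(g+\delta)n}\qquad(n\ge0,\ m\in\Z)
\end{equation}
for some $c,\delta>0$. If \eqref{expand} holds, the splitting is also a dichotomy for the field $0$. Thus $E\notin\Sigma(0)$, and clearly $\underline L(E)\ge g+\delta$.

Conversely, let $E\notin\Sigma(0)$ and take the dichotomy for the field $0$. Then $\|A_n(T^mV)\|\asymp\|A_n(T^mV)|_{u_m}\|$, and the right side is multiplicative. By density of the orbit,
\begin{equation*}
\big|\log\|A_{n+k}(x)\|-\log\|A_n(x)\|-\log\|A_k(T^nx)\|\big|\le C\qquad(x\in X).
\end{equation*}
Lemma \ref{semi}, applied to $f_n=C-\log\|A_n\|$, shows that the infimum $\underline L(E)$ is attained and equals $\lim\frac1n\min_X\log\|A_n\|$. Hence $\underline L(E)>g$ implies \eqref{expand}, and the claim follows.

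Combining the cases, a point $E\in\Sigma(0)$ lies in $\Sigma(g)$ if and only if $\overline L(E)\ge g$, that is, $L_\mu(E)\ge g$ for some $\mu$. A point $E\notin\Sigma(0)$ lies in $\Sigma(g)$ if and only if $\underline L(E)\le g\le\overline L(E)$. Both extremes are attained and $\mu\mapsto L_\mu(E)$ is affine, so this means that $L_\mu(E)=g$ for some $\mu$.
\end{proof}

\section{Applications of Theorem \ref{spec}}

\subsection{Real and complex spectrum}

\begin{proof}[Proof of Theorem \ref{transition}]
(1) Since $\Sigma(0)\subseteq\R$, there is non-real spectrum if and only if some $L_\mu$ takes the value $g$ off $\R$. By \eqref{mono}, this means that $L_\mu(t)<g$ for some $\mu$ and some real $t$, that is, $g>\underline g$.

If $g\le\underline g$, then every $L_\mu$ is at least $g$ on $\CC$, so $\Sigma(0)\subseteq\Sigma(g)$. A point $E\notin\Sigma(0)$ with $L_\mu(E)=g$ would be a local minimum of a harmonic function. Then $L_\mu$ would be locally constant, contrary to \eqref{mono}.

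(2) All the $L_\mu$ coincide, so Theorem \ref{spec} reduces to \eqref{old}. By \eqref{mono}, each $\mathcal E_0^\mu$ meets a vertical line at most twice. So the right side of \eqref{old} has zero area.

(3) Let $\dd N_\mu\ne\dd N_\nu$ and $g>\overline g$. By upper semicontinuity, $L_\mu<g$ near $\Sigma(0)$. Hence $O=\{L_\mu>g\}$ is an open neighborhood of infinity, $\overline O$ misses $\Sigma(0)$, and $L_\mu=g$ on $\partial O$. If also $L_\nu=g$ on $\partial O$, the maximum principle gives $L_\mu=L_\nu$ on $O$, and so on $\CC\setminus\R$. Taking Laplacians gives $\dd N_\mu=\dd N_\nu$, a contradiction.

Thus $L_\nu(E)\ne g$ at some $E\in\partial O$. The nonconstant harmonic function $L_\mu-g$ takes both signs near $E$. So $(L_\mu-g)(L_\nu-g)<0$ on a nonempty open set, which lies in $\Sigma(g)$ by Theorem \ref{spec}. The right side of \eqref{old} has zero area for any choice of measure, so \eqref{old} fails.
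\end{proof}

\subsection{Support of the density of states measure}

\begin{proof}[Proof of Theorem \ref{support}]
By Theorem \ref{spec}, \eqref{old} holds. Let $L_+=\max\{L,g\}$. If $E\notin\Sigma(g)$, then either $L<g$ near $E$, or $L$ is harmonic and greater than $g$ near $E$. In both cases $L_+$ is harmonic near $E$.

Conversely, suppose that $L_+$ is harmonic near $E$. If $L(E)>g$, then $L=L_+$ near $E$ by the continuity of $L_+$. So $E\notin\supp\dd N=\Sigma(0)$, and $E\notin\Sigma(g)$. If $L(E)\le g$, then $E$ is a minimum of $L_+$, so $L_+\equiv g$ and $L\le g$ near $E$. By \eqref{mono} this forces $L(E)<g$, and again $E\notin\Sigma(g)$.
\end{proof}

\section{Tridiagonal determinants without zeros in a square}

Let $J_0,J_1$ be the Bessel functions, and let $2\alpha_*=2.40\ldots<\pi$ be the first positive zero of $J_0$. Recall that $J_0'=-J_1$ and $(tJ_1)'=tJ_0$. So on $[0,\alpha_*]$ the function $J_0(2\alpha)$ decreases from $1$ to $0$, while $\alpha J_1(2\alpha)$ increases from $0$. Given $\tau\ge1$, the equations
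\begin{equation}\label{profile}
\e^{b_n}J_0(2\alpha_n)=\tau,\qquad \e^{b_n}\alpha_nJ_1(2\alpha_n)=n\qquad(n\ge0)
\end{equation}
therefore define increasing sequences $\alpha_n\in[0,\alpha_*)$ and $b_n\in\R$. For $n<0$ put $\alpha_n=0$ and $b_n=b_0$. Both $\alpha_n$ and $b_n-\log(n+\tau)$ are fixed continuous functions of $n/(n+\tau)\in[0,1]$. Hence
\begin{equation}\label{slow}
\e^{b_n}\asymp n+\tau\quad(n\ge0),\qquad
\lim_{\tau\to\infty}\sup_{n\in\Z}\big(|\alpha_{n+1}-\alpha_n|+|b_{n+1}-b_n|\big)=0 .
\end{equation}
We always take $\tau$ so large that this supremum is at most $1$.

Fix equally spaced numbers $0<r_0<r_1<\dots<r_6$ and a point $E_0\in\Omega_{r_0}$. Let $\mathcal P$ be the set of sequences $p=(x_j,y_j)_{j\in\Z}$ in $\CC^2$ with $|x_j|,|y_j|\le1$, with the supremum norm. For small $\eps>0$ and $p\in\mathcal P$ define
\begin{equation}\label{data}
K=\big\lceil\e^{(r_3-\Re E_0)/\eps}\big\rceil,\quad z_j=E_0+\eps b_j,\quad\beta_j=z_j+\eps x_j,\quad\gamma_j=-\alpha_j^2\e^{y_j}.
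\end{equation}
The points $z_j,\beta_j$ with $1\le j\le2K$ lie within $O(\eps)$ of the horizontal segment from $E_0$ to the line $\Re E=r_3$.

\begin{proposition}\label{channel}
There is an absolute constant $\tau$ with the following property. Suppose that for all small $\eps$ and all $p\in\mathcal P$ we are given holomorphic functions $\Gamma_j$ on $\Omega_{r_6}$, $1\le j<2K$, jointly continuous in $(E,p)$, such that
\begin{equation}\label{hyp}
0<|\Gamma_j|<1,\qquad\Gamma_j(z_j)=\eps^2\gamma_j(1+o(1))\quad\text{as }\eps\to0,
\end{equation}
uniformly in $j$ and $p$. Let $M(E)$ be the $2K\times2K$ tridiagonal matrix with
\begin{equation*}
M_{jj}=E-\beta_j,\qquad M_{j,j+1}=-1,\qquad M_{j+1,j}=-\Gamma_j(E).
\end{equation*}
Then for every sufficiently small $\eps$ there is $p\in\mathcal P$ such that $\det M$ has no zero in $\overline\Omega_{r_0}$.
\end{proposition}

Throughout the proof, $c$ and $C$ are positive constants independent of $\eps$, $p$ and the indices, and $o(1)$ refers to $\eps\to0$ with $\tau$ fixed.

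\subsection{Estimates and identities}

The function $-\log|\Gamma_j|$ is positive and harmonic, and equals $2\log(1/\eps)+O(1)$ at $z_j$. Harnack's inequality and the gradient estimate give, on any fixed compact subset of $\Omega_{r_6}$,
\begin{equation}\label{harnack}
\eps^C\le|\Gamma_j|\le\eps^c,\qquad|\Gamma_j'/\Gamma_j|\le C\log(1/\eps).
\end{equation}
Put $w=(E-E_0)/\eps$ and $\widetilde\Gamma_j=\eps^{-2}\Gamma_j$. Then
\begin{equation}\label{local}
|\widetilde\Gamma_j/\gamma_j-1|\le o(1)\,(1+|w-b_j|^2)\qquad(E\in\overline\Omega_{r_5}).
\end{equation}
Indeed, for $|E-z_j|\le(\log\eps)^{-2}$ this follows from \eqref{hyp} and the second bound in \eqref{harnack}. For the other $E$ it follows from the first bound.

Let $P_n$ and $Q_n$, $0\le n\le2K$, be the solutions of
\begin{equation}\label{rec}
f_n=(E-\beta_n)f_{n-1}-\Gamma_{n-1}f_{n-2}
\end{equation}
with $P_0=1$, $P_1=E-\beta_1$, $Q_0=0$, $Q_1=1$. Thus $P_{2K}=\det M$. Set
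\begin{equation*}
G=M^{-1},\quad m=G_{11}=Q_{2K}/P_{2K},\quad\psi_n=mP_n-Q_n,\quad h_n=\Gamma_1\cdots\Gamma_n,\quad h_0=1 .
\end{equation*}
Since $\psi_{2K}=0$, the Wronskian and Green's function formulas read
\begin{equation}\label{wronski}
\begin{gathered}
P_{n-1}Q_n-P_nQ_{n-1}=P_n\psi_{n-1}-P_{n-1}\psi_n=h_{n-1},\\
G_{nn}=P_{n-1}\psi_{n-1}/h_{n-1},\qquad\Gamma_nG_{n,n+1}=P_{n-1}\psi_n/h_{n-1}.
\end{gathered}
\end{equation}

On a fixed neighborhood of the frame $\mathcal A=\overline\Omega_{r_5}\setminus\Omega_{r_4}$ we have $|E-\beta_j|\ge c$. There the Neumann series gives, for $i=0,1$,
\begin{equation}\label{paths}
G_{n,n+i}=\sum_\omega\ \prod_{\text{steps }j+1\to j}\Gamma_j\ \prod_{t=0}^k(E-\beta_{\omega_t})^{-1}.
\end{equation}
The sum is over nearest-neighbor paths $\omega=(\omega_0,\dots,\omega_k)$ from $n$ to $n+i$ in $[1,2K]$. At most $2^k$ paths have $k$ steps, and each of them has $\lfloor k/2\rfloor$ downward steps. So the series converges, and $|G_{n,n+i}|\le C$. On the same neighborhood, induction gives $P_n/P_{n-1}=E-\beta_n+O(\eps^c)$. Writing $\oint f$ for $\frac1{2\pi\ii}\int_{\partial\Omega_{r_4}}f\,\dd E$, we obtain
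\begin{equation}\label{logder}
|P_n'/P_n|\le Cn\ \text{ on }\mathcal A,\qquad\oint P_n'/P_n=n .
\end{equation}

For $f$ holomorphic near $\overline\Omega_{r_4}$ define
\begin{equation*}
\Pi(f)=\oint(f'+Uf)\,m=\oint f\,(Um-m'),\qquad U=\eps^{-1}(\e^w-\tau).
\end{equation*}
We test $\Pi$ on the holomorphic functions
\begin{equation*}
\sX_n=P_{n-1}^2/h_{n-1},\qquad\sY_n=P_{n-1}P_n/h_{n-1}\qquad(n\ge1),
\end{equation*}
and put $\sX_0=\sY_0=\Gamma_0=0$. For $n\ge1$ their logarithmic derivatives are $O(n\log(1/\eps))$ on $\mathcal A$. Multiplying $(E-\beta_n)P_{n-1}=P_n+\Gamma_{n-1}P_{n-2}$ by $P_{n-1}/h_{n-1}$, and then by $(P_n-\Gamma_{n-1}P_{n-2})/h_{n-1}$, gives
\begin{equation}\label{squares}
\begin{split}
(E-\beta_n)\sX_n&=\sY_n+\sY_{n-1},\\
(E-\beta_n)(\sY_n-\sY_{n-1})&=\Gamma_n\sX_{n+1}-\Gamma_{n-1}\sX_{n-1}.
\end{split}
\end{equation}
When $mP_j$ is multiplied by a holomorphic function, it may be replaced by $\psi_j$ under $\oint$. Doing this after differentiating $\sX_n$ and $\sY_n$, and using \eqref{wronski}, we get
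\begin{equation}\label{PiXY}
\begin{split}
\Pi(\sX_n)&=\oint\Big(U+\frac{\sX_n'}{\sX_n}\Big)G_{nn},\\
\Pi(f\sY_n)&=\oint f\,\Big[\frac{P_n'}{P_n}+\Big(U+\frac{\sY_n'}{\sY_n}\Big)\Gamma_nG_{n,n+1}-(\Gamma_nG_{n,n+1})'\Big].
\end{split}
\end{equation}
Our \emph{string equations} for the unknown $p$ are
\begin{equation}\label{string}
\Pi(\sX_n)=\Pi(\sY_n)=0,\qquad1\le n\le K .
\end{equation}

\subsection{The string equations exclude zeros}

\begin{lemma}\label{nozero}
If $\eps$ is small and \eqref{string} holds, then $P_{2K}$ has no zero in $\overline\Omega_{r_0}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} $\Pi$ is small. Consider the functionals $\xi_n(f)=\Pi(f\sX_n)$ and $\eta_n(f)=\Pi(f\sY_n)$, with norms taken with respect to $\|f\|=\max_{\overline\Omega_{r_4}}|f|$. Write $f=f(\beta_n)+(E-\beta_n)f_n$, so that $\|f_n\|\le C\|f\|$. By \eqref{squares} and \eqref{string}, for $1\le n\le K$,
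\begin{align*}
\xi_n(f)&=\eta_n(f_n)+\eta_{n-1}(f_n),\\
\eta_n(f)-\eta_{n-1}(f)&=\xi_{n+1}(\Gamma_nf_n)-\xi_{n-1}(\Gamma_{n-1}f_n).
\end{align*}
Hence $\|\eta_n\|\le\|\eta_{n-1}\|+C\eps^c\max_{j\le n+1}\|\eta_j\|$ for $1\le n<K$. Let $S=\max_{n\le K}2^{-n}\|\eta_n\|$. Then $2^{-n}\|\eta_n\|\le(\frac12+2C\eps^c)S$ for $n<K$, so $S=2^{-K}\|\eta_K\|$. By \eqref{PiXY}, $\|\eta_K\|\le\e^{C/\eps}$. Since $\sX_1=1$,
\begin{equation*}
\|\Pi\|=\|\xi_1\|\le C\|\eta_1\|\le2^{-K}\e^{C/\eps}.
\end{equation*}

{\bf Step 2:} $m$ is close to a holomorphic function. Cauchy's formula gives $Um-m'=\chi_++\chi_-$ on $\partial\Omega_{r_5}$, where $\chi_+$ is holomorphic near $\overline\Omega_{r_5}$ and $\chi_-(E)=\Pi((E-\cdot)^{-1})$. Thus $|\chi_-|\le2^{-K}\e^{C/\eps}$ on $\partial\Omega_{r_5}$. By the maximum principle, $|\chi_+|\le\e^{C/\eps}$ on $\overline\Omega_{r_5}$. Let $m_0$ be the holomorphic solution of
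\begin{equation*}
Um_0-m_0'=\chi_+,\qquad m_0(-r_5)=m(-r_5).
\end{equation*}
Put $\mathcal R=\overline\Omega_{r_5}\cap\{\Re E\le r_1\}$ and $\ell=\lceil\e^{(r_2-\Re E_0)/\eps}\rceil$. For small $\eps$ we have $|U|\le\ell$ on $\mathcal R$ and $1/\eps\le\ell$. Gronwall's inequality along segments starting at $-r_5$ gives
\begin{equation}\label{m0}
|m_0|\le\e^{C\ell}\ \text{ on }\mathcal R,\qquad|m-m_0|\le2^{-K}\e^{C\ell}\ \text{ on the left side of }\mathcal R .
\end{equation}

{\bf Step 3:} conclusion. For $j>\ell$ we have $\Re\beta_j\ge r_2-C\eps$. By the expansion \eqref{paths}, the block $M_{>\ell}$ of $M$ with indices greater than $\ell$ is invertible near $\mathcal R$. Moreover $s=\Gamma_\ell\,(M_{>\ell}^{-1})_{\ell+1,\ell+1}$ is holomorphic there, with $|s|\le1$. Let $\widehat P=P_\ell-sP_{\ell-1}$ and $\widehat Q=Q_\ell-sQ_{\ell-1}$. Then
\begin{equation*}
P_{2K}=\widehat P\det M_{>\ell},\qquad Q_{2K}=\widehat Q\det M_{>\ell},\qquad m=\widehat Q/\widehat P .
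\end{equation*}
By \eqref{rec}, $|P_n|,|Q_n|\le C^n$. So by \eqref{m0}, the holomorphic function $\Phi=\widehat Q-m_0\widehat P$ is bounded by $\e^{C\ell}$ on $\mathcal R$, and by $2^{-K}\e^{C\ell}$ on its left side. The harmonic measure of that side is bounded below on $\overline\Omega_{r_0}$. Since $\log|\Phi|$ is subharmonic, $|\Phi|\le\e^{C\ell-cK}$ on $\overline\Omega_{r_0}$.

Suppose that $P_{2K}$ vanishes at some $E\in\overline\Omega_{r_0}$. Then $\widehat P(E)=0$ and $\widehat Q(E)=\Phi(E)$. At this point \eqref{harnack} and \eqref{wronski} give
\begin{equation*}
\eps^{C\ell}\le|h_{\ell-1}|=|P_{\ell-1}\widehat Q-\widehat PQ_{\ell-1}|\le\e^{C\ell-cK}.
\end{equation*}
This is impossible for small $\eps$, because $\ell\log(1/\eps)=o(K)$.
\end{proof}

\subsection{Solving the string equations}

We normalize \eqref{string} as $\mathcal F_n(p)=0$, where
\begin{equation*}
\mathcal F_n(p)=\e^{-b_n}\big(\eps\,\Pi(\sX_n),\ \gamma_n^{-1}\Pi(\sY_n)\big),\qquad1\le n\le K,
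\end{equation*}
and compare it with a constant coefficient model. For $\alpha\in[0,\alpha_*]$ and $p\in\mathcal P$, let $\mathcal J$ be the tridiagonal operator on $\ell^2(\Z)$ with $\mathcal J_{jj}=x_j$, $\mathcal J_{j,j+1}=1$ and $\mathcal J_{j+1,j}=-\alpha^2\e^{y_j}$. Put
\begin{equation*}
F_\alpha(p)=\Big([\e^{\mathcal J}]_{00}-J_0(2\alpha),\ [\e^{\mathcal J}]_{01}-\e^{-y_0}\frac{J_1(2\alpha)}{\alpha}\Big),
\end{equation*}
where $J_1(2\alpha)/\alpha=1$ at $\alpha=0$.

\begin{lemma}\label{model}
There is $\delta(\tau)$, depending only on $\tau$ and tending to $0$ as $\tau\to\infty$, such that
\begin{equation*}
|\mathcal F_n(p)-F_{\alpha_n}(p_{n+\cdot})|\le\delta(\tau)+o(1)\qquad(1\le n\le K,\ p\in\mathcal P).
\end{equation*}
\end{lemma}

\begin{proof}
Use \eqref{PiXY} with $f=1$. The terms containing $\sX_n'/\sX_n$ and $\sY_n'/\sY_n$ contribute $O(\eps^c\log(1/\eps))$ to $\mathcal F_n$. By \eqref{profile} and \eqref{logder}, the term $P_n'/P_n$ contributes
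\begin{equation*}
\e^{-b_n}n/\gamma_n=-\e^{-y_n}J_1(2\alpha_n)/\alpha_n .
\end{equation*}
By \eqref{paths}, the term containing $U$ in the first ($i=0$) or second ($i=1$) component is a sum over paths from $n$ to $n+i$ of
\begin{equation*}
I_\omega=\frac1{2\pi\ii}\int\big(\e^{w-b_n}-J_0(2\alpha_n)\big)\Big(\frac{\widetilde\Gamma_n}{\gamma_n}\Big)^{i}\,
\frac{\prod_{\text{steps }j+1\to j}\widetilde\Gamma_j}{\prod_{t=0}^k(w-b_{\omega_t}-x_{\omega_t})}\,\dd w .
\end{equation*}
Let $I_\omega^0$ be the same integral, taken around all the poles, with $\widetilde\Gamma_n/\gamma_n$ replaced by $1$, each other $\widetilde\Gamma_j$ by $-\alpha_n^2\e^{y_j}$, and each $b_j$ by $b_n$. By the Neumann series on a large circle, the sum of $I^0_\omega$ over all paths in $\Z$ is $[\e^{\mathcal J}-J_0(2\alpha_n)\mathrm{Id}]_{0i}$, where $\mathcal J$ is built from $\alpha_n$ and $p_{n+\cdot}$. So it remains to compare the two sums.

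First we bound the tails. For a path with $k$ steps, move the contour to the boundary of the convex set $\{|w-b_n|\le k+21\}\cap\{E\in\overline\Omega_{r_4}\}$. All poles lie inside, at distance at least $20$ from this boundary. Match each step $j+1\to j$ with a step $j\to j+1$, and assign to each step the denominator at its endpoint. Since $|\gamma_j|\le4$, \eqref{local} bounds the factor of a matched pair by $4/400+o(1)\le1/80$. The remaining denominators, together with $(\widetilde\Gamma_n/\gamma_n)^i$, contribute at most $1$, again by \eqref{local}. Hence
\begin{equation*}
|I_\omega|\le2(k+21)\,\e^{k+21}\,80^{-\lfloor k/2\rfloor},
\end{equation*}
and the same holds for $I_\omega^0$. As $2\e<\sqrt{80}$, the paths with more than $k_0$ steps contribute an amount that tends to $0$ as $k_0\to\infty$, uniformly in $\tau$.

Now fix $k_0$ and let $k\le k_0$. For small $\eps$ the contour is the circle $|w-b_n|=k+21$. By \eqref{local} and \eqref{slow}, $|I_\omega-I_\omega^0|$ is at most $o(1)$ plus a quantity that tends to $0$ as $\tau\to\infty$.

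Finally, paths that leave $[1,2K]$ occur only in the second sum. Since $n\le K$ and $K\to\infty$, such a path with $k\le k_0$ has $n\le k_0$ and contains a downward step. So $|I_\omega^0|\le C(k_0)\alpha_{k_0}^2$, which tends to $0$ as $\tau\to\infty$.
\end{proof}

\begin{lemma}\label{linear}
There are $2\times2$ matrices $D_k(\alpha)$ and $\widetilde D_k(\alpha)$, continuous in $\alpha\in[0,\alpha_*]$ and of norm at most $C/(1+k^2)$, such that
\begin{equation*}
F_\alpha(p)=\sum_{k\in\Z}D_k(\alpha)p_k+O(\|p\|^2),\qquad\sum_{k\in\Z}D_k(\alpha)\widetilde D_{l-k}(\alpha)=\delta_{l0}\,\mathrm{Id}.
\end{equation*}
The constants are absolute.
\end{lemma}

\begin{proof}
At $p=0$ we have $[\mathcal J^{2k}]_{00}=\binom{2k}{k}(-\alpha^2)^k$ and $[\mathcal J^{2k+1}]_{01}=\binom{2k+1}{k}(-\alpha^2)^k$. Summing gives the series of $J_0(2\alpha)$ and $J_1(2\alpha)/\alpha$, so $F_\alpha(0)=0$. The exponential series also gives the first expansion, with $D_k$ decaying faster than exponentially, uniformly in $\alpha$. It suffices to prove that the symbol $\sum_kD_k(\alpha)\e^{\ii k\kappa}$ is invertible for $|\kappa|\le\pi$. We can then take $\widetilde D_k$ to be the Fourier coefficients of its inverse.

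For $\alpha=0$ the linear part is $(x_0,\ \frac12(x_0+x_1)+y_0)$, and the symbol has determinant $1$.

Let $\alpha>0$. Let $\widehat{\mathcal J}$ be the symmetric tridiagonal operator with diagonal $x_j$ and off-diagonal entries $a_j=\ii\alpha\e^{y_j/2}$. Comparing power series, $[\e^{\mathcal J}]_{00}=[\e^{\widehat{\mathcal J}}]_{00}$ and $[\e^{\mathcal J}]_{01}=[\e^{\widehat{\mathcal J}}]_{01}/a_0$. At $p=0$, the operator $\widehat{\mathcal J}$ multiplies the wave $\e^{\ii j\theta}$ by $2\ii\alpha\cos\theta$. Differentiate at $p=0$ in the direction $x_j=x\e^{\ii j\kappa}$, $y_j=y\e^{\ii(j+1/2)\kappa}$. The derivative of $\widehat{\mathcal J}$ acts by
\begin{equation*}
\e^{\ii j(\theta-\kappa/2)}\longmapsto(x+\ii\alpha y\cos\theta)\,\e^{\ii j(\theta+\kappa/2)}.
\end{equation*}
By Duhamel's formula, the derivative of $\e^{\widehat{\mathcal J}}$ does the same with the extra factor
\begin{equation*}
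d(\theta)=\frac{\e^{2\ii\alpha\cos(\theta+\kappa/2)}-\e^{2\ii\alpha\cos(\theta-\kappa/2)}}{-4\ii\alpha\sin\theta\sin\frac\kappa2}
=\e^{2\ii\alpha\cos\theta\cos\frac\kappa2}\sinc\big(2\alpha\sin\theta\sin\tfrac\kappa2\big),
\end{equation*}
where $\sinc t=\sin t/t$. Let $\langle\cdot\rangle$ denote the mean over $\theta$. Since $d$ is even, the derivatives of $[\e^{\widehat{\mathcal J}}]_{00}$ and $[\e^{\widehat{\mathcal J}}]_{01}$ are
\begin{equation*}
\langle d\,(x+\ii\alpha y\cos\theta)\rangle\quad\text{and}\quad\e^{\ii\kappa/2}\langle d\cos\theta\,(x+\ii\alpha y\cos\theta)\rangle .
\end{equation*}
The symmetry $\theta\mapsto\pi-\theta$ shows that $\mathsf a=\langle d\rangle$ and $\mathsf b=-\ii\langle d\cos\theta\rangle$ are real. From $\langle\sin\theta\,\e^{2\ii\alpha\cos(\theta\pm\kappa/2)}\rangle=\mp\ii J_1(2\alpha)\sin\frac\kappa2$ we get $\langle d\sin^2\theta\rangle=J_1(2\alpha)/(2\alpha)$. The factors $1/a_0$ and $\e^{-y_0}$ together add $\e^{\ii\kappa/2}yJ_1(2\alpha)/(2\alpha)$ to the derivative of the second component of $F_\alpha$. The derivative of $F_\alpha$ is therefore
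\begin{equation*}
\big(\mathsf ax-\alpha\mathsf by,\ \e^{\ii\kappa/2}(\alpha^{-1}\mathsf bx+\mathsf ay)\big),
\end{equation*}
and the determinant of the symbol has modulus $\mathsf a^2+\mathsf b^2$. Because $2\alpha<\pi$, for $|\kappa|<\pi$ we have
\begin{equation*}
\mathsf b=\big\langle\cos\theta\,\sin\big(2\alpha\cos\theta\cos\tfrac\kappa2\big)\sinc\big(2\alpha\sin\theta\sin\tfrac\kappa2\big)\big\rangle>0 .
\end{equation*}
For $\kappa=\pm\pi$ we have $\mathsf a=\langle\sinc(2\alpha\sin\theta)\rangle>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{channel}]
Let $v=(v_1,\dots,v_K)\in(\CC^2)^K$ with $\|v\|_\infty\le\rho$, and extend it by zero to $\Z$. Define
\begin{equation*}
p(v)_n=\sum_k\widetilde D_k(\alpha_n)v_{n+k}\qquad(n\in\Z).
\end{equation*}
Then $\|p(v)\|\le C\rho$. By Lemma \ref{linear} and \eqref{slow}, as $\tau\to\infty$,
\begin{equation*}
\sum_kD_k(\alpha_n)p(v)_{n+k}-v_n=\sum_{k,l}D_k(\alpha_n)\big(\widetilde D_l(\alpha_{n+k})-\widetilde D_l(\alpha_n)\big)v_{n+k+l}\longrightarrow0,
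\end{equation*}
uniformly in $n$ and $v$. Together with Lemma \ref{model}, this gives
\begin{equation*}
|\mathcal F_n(p(v))-v_n|\le C\rho^2+\delta_1(\tau)+o(1),
\end{equation*}
where $C$ is absolute and $\delta_1(\tau)\to0$. Choose first $\rho$ small, then $\tau$ large, then $\eps$ small, so that $p(v)\in\mathcal P$ and the right side is at most $\rho$. The continuous map $v\mapsto v-\mathcal F(p(v))$ sends the ball $\|v\|_\infty\le\rho$ into itself. By Brouwer's theorem it has a fixed point, at which \eqref{string} holds. Lemma \ref{nozero} finishes the proof.
\end{proof}

\section{Spectrum outside the support of the density of states}

\subsection{Good words}

A \emph{word} $W$ is a nonempty finite sequence of complex numbers, and $|W|$ is its length. Let $H_W$ be the Dirichlet Schr\"odinger matrix with potential $W$, and let $P_W=\det(E-H_W)$. Let $m_W^-$ and $m_W^+$ be the first and last diagonal entries of $(E-H_W)^{-1}$. The $(1,|W|)$ entry of this matrix is $\pm1/P_W$. For a concatenation, Schur complements give
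\begin{equation}\label{concat}
P_{WW'}=P_WP_{W'}(1-m_W^+m_{W'}^-),\qquad m^-_{WW'}=m_W^-+\frac{P_W^{-2}\,m_{W'}^-}{1-m_W^+m_{W'}^-}.
\end{equation}
Likewise, if $W=B_0t_1B_1\cdots t_kB_k$ with words $B_j$ and letters $t_j$, then
\begin{equation}\label{schur}
P_W=\det\mathsf S\,\prod_{j=0}^kP_{B_j},\qquad m_W^-=m_{B_0}^-+P_{B_0}^{-2}(\mathsf S^{-1})_{11},
\end{equation}
where $\mathsf S$ is the symmetric tridiagonal matrix with
\begin{equation*}
\mathsf S_{jj}=E-t_j-m^+_{B_{j-1}}-m^-_{B_j},\qquad\mathsf S_{j,j+1}=\pm1/P_{B_j}.
\end{equation*}
The mirror formulas hold for $m^+$.

We use the submultiplicative norm $\|f\|_r=\max_{\overline\Omega_r}|f|+\max_{\overline\Omega_r}|f'|$. Call $W$ \emph{$r$-good} if $P_W$ has no zero in $\overline\Omega_r$ and
\begin{equation*}
\|m_W^\pm\|_r+\|1/P_W\|_r\le\tfrac18\quad\text{for both signs}.
\end{equation*}
A single letter at distance at least $20$ from $\Omega_r$ is $r$-good.

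\begin{lemma}\label{good}
If $W$ and $W'$ are $r$-good, then so is $WW'$. Moreover $|P_{WW'}/(P_WP_{W'})-1|\le\frac1{64}$ on $\overline\Omega_r$, and
\begin{equation*}
\|m^-_{WW'}-m_W^-\|_r+\|1/P_{WW'}\|_r\le\tfrac17\|1/P_W\|_r .
\end{equation*}
The same inequality holds for $m^+$, with $W'$ in the role of $W$.
\end{lemma}

\begin{proof}
We have $\|m_W^+m_{W'}^-\|_r\le\frac1{64}$. By \eqref{concat}, the left side is at most $(\frac1{64}+\frac18)\frac{64}{63}\|1/P_W\|_r=\frac17\|1/P_W\|_r$. This and its mirror image imply that $WW'$ is $r$-good.
\end{proof}

For an $r$-good word $W$ it follows that $\|1/P_{W^N}\|_r\le7^{-N}$, and that $m^\pm_{W^N}$ converge in norm to limits $m_\infty^\pm$ with $\|m_\infty^\pm\|_r<\frac18$. Also $m^-_{W^NW'}\to m_\infty^-$ and $m^+_{W'W^N}\to m_\infty^+$, uniformly over $r$-good words $W'$.

\subsection{The inductive step}

\begin{proposition}\label{step}
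Let $0<r_0<r_6$ and $\Lambda\ge100\max\{1,r_6\}$. Let $W$ be $r_6$-good, $E_0\in\Omega_{r_0}$ and $\delta>0$. Then there is an $r_0$-good word $W'$ such that:
\begin{enumerate}
\item $W'=W^{N_0}c_1W^{N_1}\cdots c_kW^{N_k}$, with $k\ge1$, all $N_i\ge2$, and letters $|c_i|\le5\Lambda$;
\item $\frac1{|W'|}\log|P_{W'}|\ge\frac1{|W|}\big(\log|P_W|-\frac12\big)$ on $\overline\Omega_{r_0}$;
\item if $W'$ occurs in $V$, then $\|(\mathcal H(0)-E_0)\phi\|\le\delta$ for some unit vector $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation \eqref{data}, with $\tau$ from Proposition \ref{channel}. Let $\sigma=m_\infty^++m_\infty^-$, so that $\|\sigma\|_{r_6}\le\frac14$.

{\bf Step 1:} words with prescribed determinant. For $1\le j<2K$ choose $\lambda_j$ with
\begin{equation*}
\lambda_j^{-2}=-\eps^2\alpha_j^2(1-\sigma'(z_j))^2 .
\end{equation*}
Then $|\lambda_j|\ge c/\eps$. Fix $q$ with $2^q\ge2\max_{\overline\Omega_{r_6}}|P_W|$. Start from $l_0=\dots=l_q=1$ and raise these integers by one in cyclic order. By Lemma \ref{good}, each raise multiplies $\prod_i|P_{W^{l_i}}(z_j)|$ by a factor between $2$ and $2^q$. For small $\eps$ we may therefore stop at a moment when
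\begin{equation*}
\lambda_j=\zeta^q\prod_{i=0}^qP_{W^{l_i}}(z_j)\quad\text{with}\quad\Lambda\le|\zeta|\le2\Lambda .
\end{equation*}
The numbers $l_i$ and $\zeta$ do not depend on $p$, and $\min_il_i\to\infty$ as $\eps\to0$, uniformly in $j$. Define $B^{(0)}=W^{l_0}$ and $B^{(i)}=B^{(i-1)}s_iW^{l_i}$, where
\begin{equation*}
s_i=z_j-m^+_{B^{(i-1)}}(z_j)-m^-_{W^{l_i}}(z_j)-\zeta\e^{-y_j/(2q)}.
\end{equation*}
Inductively $\Lambda/3\le|s_i|\le5\Lambda$, so $s_i$ and $B^{(i)}$ are $r_6$-good. The word $B_j=B^{(q)}$ depends continuously on $p$, and \eqref{schur} gives
\begin{equation}\label{PB}
P_{B_j}(z_j)=\lambda_j\e^{-y_j/2}.
\end{equation}

{\bf Step 2:} the impurities. For $1\le j\le2K$ let $\sigma_j=m^+_{B_{j-1}}+m^-_{B_j}$, where $m^+_{B_0}$ and $m^-_{B_{2K}}$ stand for $m_\infty^+$ and $m_\infty^-$. Then $\|\sigma_j\|_{r_6}\le\frac14$ and $\|\sigma_j-\sigma\|_{r_6}=o(1)$. Put $t_j=\beta_j-\sigma_j(\beta_j)$, so that
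\begin{equation*}
E-t_j-\sigma_j(E)=(E-\beta_j)u_j(E),\qquad u_j(E)=1-\int_0^1\sigma_j'\big(\beta_j+t(E-\beta_j)\big)\,\dd t .
\end{equation*}
We have $|u_j-1|\le\frac14$ on $\Omega_{r_6}$. Both $u_j(z_j)$ and $u_{j+1}(z_j)$ equal $1-\sigma'(z_j)+o(1)$. By \eqref{PB}, the functions
\begin{equation*}
\Gamma_j=\big(P_{B_j}^2u_ju_{j+1}\big)^{-1}
\end{equation*}
satisfy \eqref{hyp}. For small $\eps$, Proposition \ref{channel} provides $p$ with $\det M\ne0$ on $\overline\Omega_{r_0}$.

By \eqref{schur}, $\beta_2$ is an eigenvalue of $H_{B_1t_2B_2}$. The eigenvector that equals $1$ at the site of $t_2$ has end values $\pm1/P_{B_1}(\beta_2)$ and $\pm1/P_{B_2}(\beta_2)$, which are $o(1)$. Also $\beta_2\to E_0$. Extending this vector by zero and normalizing, we obtain (3) for small $\eps$, for any word containing $B_1t_2B_2$. We now fix $\eps$ and $p$.

{\bf Step 3:} padding. Let
\begin{equation*}
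W'=W^Nt_1B_1t_2\cdots B_{2K-1}t_{2K}W^N .
\end{equation*}
This has the form (1). As $N\to\infty$, its matrix $\mathsf S$ converges entrywise in $\|\cdot\|_{r_0}$ to a matrix with determinant $\det M\prod_ju_j$. This determinant has no zero in $\overline\Omega_{r_0}$, so the entries of $\mathsf S^{-1}$ stay bounded in that norm. By \eqref{schur}, $m_{W'}^\pm\to m_\infty^\pm$ and $1/P_{W'}\to0$ in $\|\cdot\|_{r_0}$. Hence $W'$ is $r_0$-good for large $N$. Finally, $|W'|=2N|W|+O(1)$, and on $\overline\Omega_{r_0}$,
\begin{equation*}
\log|P_{W'}|=2\log|P_{W^N}|+O(1)\ge2N\big(\log|P_W|-\log\tfrac{64}{63}\big)+O(1).
\end{equation*}
This gives (2) for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Take $\Lambda\ge100(r+1)$ with $\log(\Lambda/2)\ge g_0+3$. Let $(E^{(k)})_{k\ge0}$ be a sequence in $\Omega_r$ that visits each point of a countable dense subset infinitely often. Let $W_0$ be the single letter $\Lambda$, which is $(r+1)$-good. Obtain $W_{k+1}$ from $W_k$ by Proposition \ref{step}, with
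\begin{equation*}
r_6=r+2^{-k},\qquad r_0=r+2^{-k-1},\qquad E_0=E^{(k)},\qquad\delta=2^{-k}.
\end{equation*}
Every $W_k$ is $r$-good, and $n_k=|W_k|\ge2^k$. By Proposition \ref{step}(2),
\begin{equation}\label{lower}
\frac1{n_k}\log|P_{W_k}|\ge\log(\Lambda/2)-1\ge g_0+2\quad\text{on }\Omega_r .
\end{equation}
Since $W_{k+1}$ begins and ends with $W_k$, there is a sequence $V$ that equals $W_kW_k$ on $[-n_k,n_k-1]$ for every $k$. It is bounded by $5\Lambda$. For each $k$, it consists of copies of $W_k$ with at most one extra letter between consecutive copies.

Every finite piece of $V$ occurs in some $W_kW_k$, hence in $W_{k+1}$, and so it recurs with bounded gaps. Thus the hull is minimal. Let $f$ be a continuous function of finitely many coordinates. The average of $f(T^nV)$ over any interval of length $N$ is within $O(1/n_k+n_k/N)$ of a number that depends only on $f$ and $k$. So these averages converge uniformly to a constant, and the hull is uniquely ergodic.

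(1) Up to sign, the entries of $A_{n_k}(V)$ are
\begin{equation*}
P_{W_k},\qquad P_{W_k}m_{W_k}^-,\qquad P_{W_k}m_{W_k}^+,\qquad P_{W_k}m_{W_k}^-m_{W_k}^+-1/P_{W_k}.
\end{equation*}
As $W_k$ is $r$-good, on $\Omega_r$ we get
\begin{equation}\label{entries}
|P_{W_k}|\le\|A_{n_k}(V)\|\le2|P_{W_k}|,\qquad|\tr A_{n_k}(V)|\ge\tfrac12|P_{W_k}| .
\end{equation}
By \eqref{upper}, $\limsup_k n_k^{-1}\log|P_{W_k}|\le L$. Cutting a long interval into copies of $W_k$ and extra letters gives $L\le n_k^{-1}(\log|P_{W_k}|+C)$, with $C$ independent of $k$. So on $\Omega_r$ the exponent $L$ is the pointwise limit of the uniformly bounded harmonic functions $n_k^{-1}\log|P_{W_k}|$. It is therefore harmonic, and $L\ge g_0+2$ by \eqref{lower}.

(2) By Proposition \ref{step}(3), the closed set $\Sigma(0)$ contains a dense subset of $\Omega_r$. Hence $\Omega_r\subseteq\Sigma(0)$. For $0<g\le g_0$ we have $\Omega_r\subseteq\Sigma(0)\cap\mathcal E_+\subseteq\Sigma(g)$, by Theorem \ref{spec}.

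(3) The Dirichlet truncation is similar to $H_{W_k}$ for every $g$, and $P_{W_k}$ has no zero in $\Omega_r$. A number $E$ is an eigenvalue of the periodic truncation if and only if $\e^{n_kg}$ is an eigenvalue of $A_{n_k}(V)$, that is, $\tr A_{n_k}(V)=2\cosh(n_kg)$. For $E\in\Omega_r$ and $g\le g_0$, this is excluded by \eqref{lower} and \eqref{entries}. \qed

\end{document}
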